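\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\mm}{\mathrm}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Continuation of Three-Dimensional Viscoelastic Flows\\ under Conditions on the Stress Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional incompressible viscoelastic flows with inertia, including the Oldroyd-B, Hookean, Giesekus and FENE-P models, and prove continuation criteria that involve only the elastic stress. Criteria of this kind were known in two dimensions and for creeping flows, whereas the three-dimensional criteria with inertia known to us all restrict the velocity. We show that a strong solution with bounded stress extends beyond a finite time, whatever the size of its velocity, in each of the following cases:
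\begin{enumerate}
\item[(1)] the mean oscillation of the stress on small balls stays below a positive threshold, as happens when the stress stays bounded in any H\"older space;
\item[(2)] the gradient of the stress belongs to $L^q_tL^p_x$ with $2/q+3/p=1$ and $p>3$.
\end{enumerate}
The first criterion rests on an $\varepsilon$-regularity theorem in Lagrangian coordinates, which appears to be new for the Navier--Stokes equations as well: near any point where the velocity blows up, the flow map departs from all affine maps by a fixed amount on arbitrarily small scales.
\end{abstract}
\begin{keyword}
Viscoelastic flows; Oldroyd-B model; Navier--Stokes equations; blow-up criteria; flow map; geometric rigidity.
\end{keyword}
\end{frontmatter}

\section{Introduction}

An incompressible viscous fluid carrying an elastic microstructure is commonly modelled by the system
\begin{equation}\label{sys}
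\begin{cases}
u_t+u\cdot\nabla u+\nabla\pi-\nu\Delta u=\div S(A)+f,\\
A_t+u\cdot\nabla A=\nabla u\,A+A\nabla u^{\mm T}+G(A),\\
\div u=0,
\end{cases}
\end{equation}
which we pose in $\Omega=\mathbb R^3$ or $\Omega=\mathbb T^3:=(\mathbb R/\mathbb Z)^3$. Here $u$ is the velocity, $(\nabla u)_{ij}=\partial_ju_i$, $\pi$ is the pressure, $\nu>0$ is the viscosity, and $f\in L^\infty(\mathbb R^+,H^3)$ is a given force. The conformation tensor $A$ takes values in an open set $\mathcal O\ni I$ of symmetric positive definite matrices. The elastic stress $S$ and the relaxation term $G$ are smooth maps from $\mathcal O$ to the symmetric matrices, with $S(I)=G(I)=0$. With $\kappa>0$ and $\lambda\geqslant0$, the standard examples are
\begin{equation}\label{models}
\begin{aligned}
&\text{Oldroyd-B:}&&S=\kappa(A-I),&&G=-\lambda(A-I),\\
&\text{Giesekus:}&&S=\kappa(A-I),&&G=-\lambda\big(A-I+\alpha(A-I)^2\big),\\
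&\text{FENE-P:}&&S=\kappa(\phi A-I),&&G=-\lambda(\phi A-I).
\end{aligned}
\end{equation}
In the second model $0\leqslant\alpha\leqslant1$. In the third, $b>3$, $\phi=(b-3)/(b-\tr A)$, and $\mathcal O$ is restricted by $\tr A<b$. The Oldroyd-B model with $\lambda=0$ is the Hookean model of \cite{LLZ}, written for $A=UU^{\mm T}$, where $U$ is the deformation tensor.

Strong solutions of such systems exist locally in time \cite{GS,CM,LLZ}, and one would like to know which quantity must degenerate when they break down. For the two-dimensional Oldroyd-B model, Chemin--Masmoudi \cite{CM} found that the stress $\tau:=S(A)$ alone decides: there is no breakdown while $\int(\|\tau\|_{L^\infty}+\|\tau\|_{L^2}^2)\mm dt$ is finite. Lei--Masmoudi--Zhou \cite{LMZ} replaced $L^\infty$ by $BMO$. In three dimensions, Kupferman--Mangoubi--Titi \cite{KMT} obtained the criterion $\int\|\tau\|_{L^\infty}\mm dt<\infty$ for creeping flows, that is, with the terms $u_t+u\cdot\nabla u$ removed. When inertia is kept in three dimensions, the criteria known to us all contain a norm of the velocity. Examples are $\int\|\nabla u\|_{L^\infty}\mm dt$ in \cite{CM,Yuan} and $\int\|\curl u\|_{B^0_{\infty,1}}\mm dt$ in the recent paper \cite{Peng}. The question left by these works is whether a condition on the stress alone can exclude breakdown in three dimensions with inertia.

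The difficulty is that in \cite{CM,LMZ,KMT} the stress is treated as a force in a fluid equation that is already known to be regular. This is impossible for the three-dimensional Navier--Stokes equations. Indeed, their solutions can blow up even under a smooth force, as was shown in 2026 by OpenAI; see Lei--Ren \cite{LR}. No information on $\div S(A)$ as a force can therefore control the velocity.

In this paper we answer the question affirmatively by using the second equation of \eqref{sys} instead. The tensor $A$ records how the fluid has been deformed, and we show that the velocity cannot become singular without leaving a trace in this record. More precisely,
\begin{enumerate}
\item[(1)] a strong solution continues as long as its stress is bounded and has small mean oscillation on small balls, or is bounded and has its gradient in a Prodi--Serrin class;
\item[(2)] a solution of the Navier--Stokes equations stays bounded near every point around which its flow map is close to affine maps on small scales.
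\end{enumerate}
The first statement is similar in spirit to the density criterion of Sun--Wang--Zhang \cite{SWZ} for compressible flows. We do not decide whether boundedness of the stress is sufficient by itself for general models; see Remark \ref{rem:open}.

\subsection{Reformulation}

Functions on $\mathbb T^3$ are regarded as periodic functions on $\mathbb R^3$. Let $X_{t,s}(y)\in\mathbb R^3$ be the position at time $s$ of the particle that is located at $y$ at time $t$:
\[
\partial_sX_{t,s}(y)=u(X_{t,s}(y),s),\qquad X_{t,t}(y)=y.
\]
Each map $X_{t,s}$ preserves volume and orientation. Put $F:=\nabla X_{t,s}$ and $\tilde A:=A(X_{t,s},s)$. Since $\partial_sF=\nabla u(X_{t,s},s)F$, the second equation of \eqref{sys} becomes
\begin{equation}\label{lag}
\partial_s\big(F^{-1}\tilde AF^{-\mm T}\big)=F^{-1}G(\tilde A)F^{-\mm T}.
\end{equation}
Thus, over a short time, $X_{t,s}$ is almost an isometry between the metrics $A(t)^{-1}$ and $A(s)^{-1}$, however fast the fluid moves.

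We measure the distance of a map $Y$ from the affine maps on a ball $B_r(x)$ by
\begin{equation}\label{beta}
\beta(Y;x,r):=\inf_{\Phi\ \text{affine}}\ \frac1r\fint_{B_r(x)}|Y-\Phi|\,\mm dy,
\end{equation}
where $\fint$ denotes the mean value. These numbers are familiar from the work of Dorronsoro \cite{Dor}.

\subsection{Results for the viscoelastic case}

We first fix some notation. The norm of a matrix is its operator norm, $\mathbb P$ is the Leray projector, and
\[
\osc(g;r):=\sup_{x\in\mathbb R^3,\ 0<r'\leqslant r}\ \fint_{B_{r'}(x)}\Big|g-\fint_{B_{r'}(x)}g\Big|\,\mm dy .
\]
We write $a\lesssim_0b$ if $a$ is at most an absolute constant times $b$. The generic constant $c_M$ depends only on $M$. The generic constant $c$ may depend on the data and on the bounds assumed in the statement being proved, but not on $t$. The letters $c_1$, $c_2$ denote fixed absolute constants.

A strong solution on $[0,T)$ is a solution of \eqref{sys} with $A(x,t)\in\mathcal O$ and
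\[
(u,A-I)\in C^0([0,T),H^3),\qquad u\in L^2_{\mm{loc}}([0,T),H^4).
\]
Throughout the paper $T<\infty$. Our standing assumption is that
\begin{equation}\label{K}
\text{$A$ takes values in a compact set }\mathcal K\subset\mathcal O,\qquad M^{-1}I\leqslant A\leqslant MI
\end{equation}
on $\Omega\times[0,T)$, for some $M\geqslant1$. For the models \eqref{models}, this follows from boundedness of the stress; see Section \ref{sec:serrin}. We say that a solution satisfying \eqref{K} \emph{continues beyond $T$} if
\[
\sup_{0\leqslant t<T}\|(u,A-I)(t)\|_{H^3}<\infty,
\]
because the usual local theory then restarts it.

Our main result reads as follows.

\begin{thm}\label{thm:osc}
For each $M\geqslant1$ there is a constant $\varepsilon(M)>0$, depending only on $M$, with the following property. If a strong solution of \eqref{sys} on $[0,T)$ satisfies \eqref{K} and
\begin{equation}\label{small}
\sup_{0\leqslant t<T}\osc(A(t);r_0)\leqslant\varepsilon(M)\quad\text{for some }r_0>0,
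\end{equation}
then it continues beyond $T$.
\end{thm}

Note that $r_0$ may be arbitrarily small, that no continuity in time is required, and that $\varepsilon(M)$ does not depend on $\nu$, $S$, $G$, $f$ or the velocity.

Let us outline the proof. Suppose that the $C^{1/3}$ seminorm of $u$ reaches a large value $\Lambda$ for the first time, and that this value is nearly attained by two points at distance $\ell$. Their relative velocity is about $V=\Lambda\ell^{1/3}$. Viscous smoothing shows that the Reynolds number $V\ell/\nu$ cannot be small. Because $1/3<1$, the velocity field cannot be close to an affine field on the scale $\ell$, and so three equally spaced collinear particles have a second velocity difference of order $V$. The key point is that this difference persists for a fixed fraction of the turnover time $\ell/V$. During that time the three particles lose their alignment or their equal spacing by a fixed fraction of $\ell$, which gives a lower bound for \eqref{beta}. On the other hand, \eqref{lag}, \eqref{small} and the rigidity theorem of Friesecke--James--M\"uller \cite{FJM} force \eqref{beta} to be small.

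The persistence estimate is a localized form of the estimates along trajectories due to Isett \cite{Isett} for the Euler equations and to Chang \cite{Chang} for the Navier--Stokes equations. The choice of a time at which a subcritical norm sets a record is customary in blow-up arguments; see for instance \cite{KNSS}.

The second result allows the oscillation of $A$ to concentrate on shrinking scales as $t\to T$, and requires no smallness.

\begin{thm}\label{thm:serrin}
If a strong solution of \eqref{sys} on $[0,T)$ satisfies \eqref{K} and
\begin{equation}\label{serrin}
\nabla A\in L^q(0,T;L^p),\qquad \frac2q+\frac3p=1,\quad 3<p\leqslant\infty,
\end{equation}
then it continues beyond $T$.
\end{thm}

By Poincar\'e's inequality, Theorem \ref{thm:osc} supplies the endpoint $p=3$ when the norm is small. Conditions \eqref{small} and \eqref{serrin} are both invariant under the scaling $(u,A)\mapsto(\mu u,A)(\mu x,\mu^2t)$. For the standard models the two theorems can be stated in terms of $\tau$.

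\begin{cor}\label{cor}
Consider one of the models \eqref{models}, and a strong solution on $[0,T)$ whose stress $\tau=S(A)$ is bounded on $\Omega\times[0,T)$. The solution continues beyond $T$ in each of the following cases:
\begin{enumerate}
\item[(1)] $\sup_{t<T}\osc(\tau(t);r)\to0$ as $r\to0$;
\item[(2)] $\nabla\tau\in L^q(0,T;L^p)$ with $p$, $q$ as in \eqref{serrin};
\item[(3)] the model is FENE-P with $\lambda=0$, $\det A(\cdot,0)=1$, and $b-3$ is below an absolute constant.
\end{enumerate}
In particular, at a finite maximal time of existence the stress is unbounded in $C^{0,\gamma}$ for every $\gamma\in(0,1)$.
\end{cor}

\begin{rem}
The positive definiteness of $A$ cannot be dropped. By \cite[Corollary 1.3]{LR}, there is a smooth solution $u$ of the Navier--Stokes equations on $\mathbb R^3\times[0,1)$, with a smooth compactly supported force, which is supported in a fixed compact set and satisfies $\|u(t)\|_{L^\infty}\to\infty$ as $t\to1$. Let $\chi\geqslant0$ be smooth, equal to $0$ near that set and equal to $1$ outside a large ball. Then $u$ and $A=\chi I$ solve the Hookean model, since $\div S(A)=\kappa\nabla\chi$ is absorbed by the pressure. The stress is smooth and independent of time, and yet the velocity blows up.
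\end{rem}

\begin{rem}\label{rem:open}
Apart from case (3) of Corollary \ref{cor}, our hypotheses are stronger than the boundedness of the stress, which suffices in the settings of \cite{CM,KMT}. For $S=G=0$, removing \eqref{small} would mean that a Navier--Stokes flow cannot blow up while its flow map stays uniformly Lipschitz. We do not know whether this is true.
\end{rem}

\subsection{Results for the Newtonian case}

When $S=0$, the velocity solves the Navier--Stokes equations
\begin{equation}\label{NS}
u_t+u\cdot\nabla u+\nabla\pi-\nu\Delta u=f,\qquad\div u=0.
\end{equation}
For the Euler equations, Cauchy's formula bounds the vorticity by the gradient of the flow map. For $\nu>0$ that formula holds only for a stochastic flow \cite{MS,BFR,CI}, and the resulting continuation criteria, such as the recent one in \cite{Huang}, concern that stochastic flow. The next theorem concerns the actual trajectories of the fluid particles.

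Given $x_0\in\mathbb R^3$, $\rho\in(0,1/4]$ and $t_0\in[0,T)$, we consider the condition
\begin{equation}\label{flat}
\begin{gathered}
\beta(X_{t,s};x,r)\leqslant\varepsilon_0\quad\text{whenever}\\
B_r(x)\subset B_\rho(x_0),\qquad t_0\leqslant s\leqslant t<T,\qquad t-s\leqslant r^2/\nu .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:NS}
There is an absolute constant $\varepsilon_0>0$ such that every strong solution of \eqref{NS} on $[0,T)$ has the following properties.
\begin{enumerate}
\item[(1)] If \eqref{flat} holds, then $u$ is bounded on $B_{\rho/2}(x_0)\times[0,T)$.
\item[(2)] If \eqref{flat} holds for every $x_0$, with the same $\rho$ and $t_0$, then $u$ continues beyond $T$.
\item[(3)] If the deformation gradients $\nabla X_{0,t}$, $0\leqslant t<T$, are uniformly bounded and uniformly equicontinuous in space, then $u$ continues beyond $T$.
\end{enumerate}
\end{thm}

\begin{rem}
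Condition \eqref{flat} is implied by the classical criteria of two different types. Taking $\Phi(y)=y$ in \eqref{beta} and using the conservation of volume, we find for $t-s\leqslant r^2/\nu$ that
\[
\beta(X_{t,s};x,r)\lesssim_0r^{-1-3/p}\int_s^t\|u\|_{L^p}\mm d\sigma\leqslant\nu^{1/q-1}\|u\|_{L^q(t_0,T;L^p)},
\]
with $p$, $q$ as in \eqref{serrin}. Hence the Prodi--Serrin condition gives \eqref{flat} for $t_0$ close to $T$. So does $\nabla u\in L^1(0,T;L^\infty)$, since $\nabla X_{t,s}$ is then close to $I$. In those conditions a norm is taken before integrating in time. In \eqref{flat} the velocity is integrated along trajectories first, and the affine part of the motion is discarded.
\end{rem}

Theorem \ref{thm:osc} is proved in Section \ref{sec:osc}, Theorem \ref{thm:serrin} and Corollary \ref{cor} in Section \ref{sec:serrin}, and Theorem \ref{thm:NS} in Section \ref{sec:NS}. A continuation result used in these proofs is established in Section \ref{sec:cont}.

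\section{Proof of Theorem \ref{thm:osc}}\label{sec:osc}

The main step is the following local bound, in which the stress is an arbitrary bounded tensor.

\begin{pro}\label{pro:main}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $u,\tau\in C^0([0,T),H^3)$ satisfy $\div u=0$ and
\begin{equation}\label{forced}
u_t+\mathbb P\div(u\otimes u)-\nu\Delta u=\mathbb P\div\tau+\mathbb Pf .
\end{equation}
Assume \eqref{flat}, and assume that for some positive constants $E$ and $N$,
\[
\|u(t)\|_{L^2}\leqslant E,\qquad\|\tau(t)\|_{L^\infty}+\|\mathbb Pf(t)\|_{L^\infty}\leqslant N\qquad\text{on }[0,T).
\]
Then $u$ is bounded on $B_{\rho/2}(x_0)\times[0,T)$. The bound depends only on $E$, $N$, $\nu$, $\rho$, $T-t_0$ and $\sup_{t\leqslant t_1}\|u(t)\|_{H^3}$, where $t_1:=(t_0+T)/2$. In particular, it is independent of $x_0$.
\end{pro}

We recall two facts about kernels. For $b>0$, the operator $e^{b^2\Delta}\mathbb P\div$ is the convolution on $\mathbb R^3$ with a kernel $K_b$ of mean zero, and
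\begin{equation}\label{oseen}
|\nabla^kK_b(y)|\lesssim_0(b+|y|)^{-4-k},\qquad k=0,1;
\end{equation}
see \cite[Chapter 11]{Lem}. The same kernel acts on periodic functions. Next, if $|\psi(y)|\leqslant b^{-3}(1+|y|/b)^{-4}$, then a decomposition into dyadic shells gives
\begin{equation}\label{shells}
|\psi*g(z)|\lesssim_0\sum_{j\geqslant0}2^{-j}\fint_{B_{2^jb}(z)}|g|\,\mm dy .
\end{equation}
Up to an absolute constant, this applies to $bK_b$ and to the kernels of $e^{b^2\Delta}$ and $b\nabla e^{b^2\Delta}$.

To prove Proposition \ref{pro:main}, we put $d(y):=\rho-|y-x_0|$ and
\[
H(t):=\sup_{y\neq y'\in B_\rho(x_0)}\min\{d(y),d(y')\}^{11/6}\,\frac{|u(y,t)-u(y',t)|}{|y-y'|^{1/3}} .
\]
This is a seminorm of $u(t)$ dominated by the $H^3$ norm, so it is continuous in $t$. We suppose that $H$ reaches a large level $\mathcal H$ for the first time at some $t<T$, and we shall derive a contradiction. How large $\mathcal H$ must be depends only on the quantities listed in the proposition. We write $o(1)$ for a quantity that tends to zero as $\mathcal H\to\infty$, at a rate depending only on those quantities. For large $\mathcal H$ we have $t>t_1$.

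Choose two points $x$ and $x+h$ at which the quotient defining $H(t)$ is at least $0.99\mathcal H$, labelled so that $d:=d(x)\leqslant d(x+h)$. Define
\begin{equation}\label{scales}
\begin{gathered}
\ell:=|h|,\qquad\Lambda:=\mathcal H(0.99d)^{-11/6},\qquad V:=\Lambda\ell^{1/3},\\
\theta_*:=\ell/V,\qquad\mm{Re}:=V\ell/\nu,\qquad\varrho:=(E/\Lambda)^{6/11}.
\end{gathered}
\end{equation}
Then $\Lambda\geqslant\mathcal H$ and $\varrho=0.99d(E/\mathcal H)^{6/11}=o(1)d$. Moreover,
\begin{gather}
|u(x+h,t)-u(x,t)|\geqslant0.9V,\label{lower}\\
|u(y,s)-u(y',s)|\leqslant\Lambda|y-y'|^{1/3}\quad\text{if }s\leqslant t\text{ and }d(y),d(y')\geqslant0.99d.\label{holder}
\end{gather}

In the next two lemmas, $\gamma(s):=X_{t,s}(y)$ is the trajectory of a point $y\in B_{2\ell}(x)$, and
\[
U(s):=u(\gamma(s),s),\qquad w(z,s):=u(\gamma(s)+z,s)-U(s).
\]

\begin{lem}\label{lem:scales}
For large $\mathcal H$ we have $\ell\leqslant90\varrho$, $\theta_*=o(1)$ and $t-\theta_*\geqslant t_0$. Moreover, for $s\in[t-\theta_*,t]$, $|z|\leqslant\ell$ and every $R>0$,
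\begin{equation}\label{wavg}
\fint_{B_R(z)}|w(z',s)|^2\mm dz'\lesssim_0\Lambda^2(|z|+R)^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $d(y')\geqslant0.995d$ and $s\leqslant t$. Since $\varrho=o(1)d$, the bound \eqref{holder} holds on $B_\varrho(y')$. Averaging over this ball, we get
\begin{equation}\label{sup}
|u(y',s)|\leqslant\Lambda\varrho^{1/3}+E\varrho^{-3/2}=2\Lambda\varrho^{1/3}.
\end{equation}
We apply this at $x$ and at $x+h$. By \eqref{lower}, $0.9\ell^{1/3}\leqslant4\varrho^{1/3}$, and hence $\ell\leqslant90\varrho$. Also $\theta_*=\ell^{2/3}/\Lambda\leqslant1/\mathcal H$, which gives the two claims on $\theta_*$.

As long as $\gamma$ stays in $B_{d/400}(x)$, its speed obeys \eqref{sup}. In a time $\theta_*$ it therefore travels at most $2\varrho^{1/3}\ell^{2/3}=o(1)d$, and so it stays in that ball on $[t-\theta_*,t]$. Consequently $|w(z',s)|\leqslant\Lambda|z'|^{1/3}$ for $|z'|\leqslant d/400$. This proves \eqref{wavg} when $|z|+R\leqslant d/400$.

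Otherwise $R\geqslant\varrho$, because $\ell+\varrho=o(1)d$. Using \eqref{sup}, $E^2=\Lambda^2\varrho^{11/3}$ and $\varrho\leqslant\min\{R,1\}$, we obtain
\[
\fint_{B_R(z)}|w|^2\mm dz'\lesssim_0E^2(R^{-3}+1)+\Lambda^2\varrho^{2/3}\lesssim_0\Lambda^2R^{2/3}.
\]
The term $1$ in the parentheses accounts for the periodic case.
\end{proof}

\begin{lem}\label{lem:duhamel}
There is an absolute constant $c_1\geqslant1$ such that the following estimates hold for $0<\theta\leqslant\theta_*$.
\begin{enumerate}
\item[(1)] If $\sqrt{\nu\theta}\leqslant\delta\leqslant1$, then
\begin{equation}\label{persist}
|U(t)-U(t-\theta)|\leqslant c_1\big(\Lambda\delta^{1/3}+\Lambda^2\theta\delta^{-1/3}+N\theta\delta^{-1}\big).
\end{equation}
\item[(2)] If $a:=\sqrt{\nu\theta}\in[\ell,1]$, then
\begin{equation}\label{smooth}
|u(x+h,t)-u(x,t)|\leqslant c_1\big(\Lambda\ell a^{-2/3}+\Lambda^2a^{5/3}\nu^{-1}+Na\nu^{-1}\big).
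\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$, $\hat\tau$ and $\hat f$ denote $u$, $\tau$ and $\mathbb Pf$ evaluated at $(\gamma(s)+z,s)$, so that $v=U+w$. By \eqref{forced},
\[
v_s-\nu\Delta v=U\cdot\nabla v-\mathbb P\div(v\otimes v)+\mathbb P\div\hat\tau+\hat f .
\]
The vector $U$ is constant in $z$, $\div v=0$, and $K_b$ has mean zero. Hence
\[
K_b*(v\otimes v)-e^{b^2\Delta}(U\cdot\nabla v)=K_b*(w\otimes w).
\]
For $\delta\geqslant0$ put $b(\sigma):=\sqrt{\delta^2+\nu\sigma}$. Duhamel's formula for $e^{\delta^2\Delta}v$ now reads
\begin{equation}\label{duh}
\begin{aligned}
U(t)+e^{\delta^2\Delta}w(t)={}&U(t-\theta)+e^{b(\theta)^2\Delta}w(t-\theta)\\
&+\int_0^\theta\Big(K_{b(\sigma)}*(\hat\tau-w\otimes w)+e^{b(\sigma)^2\Delta}\hat f\Big)(t-\sigma)\,\mm d\sigma .
\end{aligned}
\end{equation}
For $|z|\leqslant\ell$, $b>0$ and times in $[t-\theta_*,t]$, we deduce from \eqref{shells} and \eqref{wavg} that
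\begin{align}
|e^{b^2\Delta}w(z)|+b|\nabla e^{b^2\Delta}w(z)|&\lesssim_0\Lambda(|z|+b)^{1/3},\label{k1}\\
|K_b*(\hat\tau-w\otimes w)(z)|&\lesssim_0b^{-1}\big(N+\Lambda^2(|z|+b)^{2/3}\big).\label{k2}
\end{align}
In addition, $|e^{b^2\Delta}\hat f|\leqslant N$.

(1) We evaluate \eqref{duh} at $z=0$. Since $\delta\leqslant b(\sigma)\leqslant\sqrt2\delta$ and $\delta\leqslant1$, the bounds \eqref{k1} and \eqref{k2} give \eqref{persist}.

(2) We take $y=x$ and $\delta=0$, and subtract the values of \eqref{duh} at $z=h$ and $z=0$. The left-hand side becomes $u(x+h,t)-u(x,t)$. By \eqref{k1} and the mean value theorem, the heat term is $\lesssim_0\Lambda\ell a^{-2/3}$. In the integral we have $|z|+b(\sigma)\leqslant2a$. By \eqref{k2}, the integral is therefore bounded by an absolute constant times
\[
\int_0^\theta\Big(\frac{N+\Lambda^2a^{2/3}}{\sqrt{\nu\sigma}}+N\Big)\mm d\sigma=\frac{2Na+2\Lambda^2a^{5/3}+Na^2}{\nu}.
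\]
As $a\leqslant1$, this proves \eqref{smooth}.
\end{proof}

\begin{lem}\label{lem:Re}
There is an absolute constant $c_2\in(0,1]$ such that $\mm{Re}\geqslant c_2$ for large $\mathcal H$.
\end{lem}

\begin{proof}
Let $L:=(4c_1)^{3/2}$, and suppose that $\mm{Re}\leqslant L^{-2}$. Then
\[
\theta:=L^2\ell^2/\nu=L^2\,\mm{Re}\,\theta_*\leqslant\theta_*,
\]
and $a=L\ell\in[\ell,1]$ for large $\mathcal H$. We divide \eqref{smooth} by $V$ and use \eqref{lower} to get
\[
0.9\leqslant\tfrac14+c_1L^{5/3}\,\mm{Re}+c_1NL\theta_*/\nu .
\]
The last term is $o(1)$, so $c_1L^{5/3}\,\mm{Re}\geqslant1/2$. The lemma follows with $c_2:=\min\{L^{-2},(2c_1L^{5/3})^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:main}]
Set
\[
\eta:=(64c_1)^{-3},\qquad\delta:=\eta\ell,\qquad\theta_1:=c_2\eta^2\theta_* .
\]
By Lemma \ref{lem:Re}, $\nu\theta_1=c_2\eta^2\ell^2/\mm{Re}\leqslant\delta^2$. The same lemma gives $1/V\leqslant\ell/(c_2\nu)=o(1)$. Hence \eqref{persist} shows that, for every trajectory passing through $B_{2\ell}(x)$ at time $t$ and every $0<\theta\leqslant\theta_1$,
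\begin{equation}\label{frozen}
|U(t)-U(t-\theta)|\leqslant c_1\big(\eta^{1/3}V+\eta^{5/3}V+N/V\big)\leqslant V/16,
\end{equation}
provided that $\mathcal H$ is large.

Write $D_h^2g(y):=g(y+h)+g(y-h)-2g(y)$. At time $t$ we have
\[
D_h^2u(x)=2\big(u(x+h)-u(x)\big)-\big(u(x+h)-u(x-h)\big).
\]
Thus \eqref{lower} and \eqref{holder} give $|D_h^2u(x)|\geqslant(1.8-2^{1/3})V\geqslant0.54V$. Let $\zeta:=10^{-6}$. If $x$ is replaced by $y\in B_{\zeta\ell}(x)$, then by \eqref{holder} the second difference changes by at most $4\zeta^{1/3}V=0.04V$. Therefore
\begin{equation}\label{second}
|D_h^2u(y,t)|\geqslant V/2\qquad\text{for }y\in B_{\zeta\ell}(x).
\end{equation}

Let $Y:=X_{t,t-\theta_1}$, so that
\[
Y(y)=y-\int_0^{\theta_1}u(X_{t,t-\theta}(y),t-\theta)\,\mm d\theta .
\]
For $y\in B_{\zeta\ell}(x)$, the three points $y$ and $y\pm h$ lie in $B_{2\ell}(x)$. Applying \eqref{frozen} to their trajectories and using \eqref{second}, we find that
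\[
|D_h^2Y(y)|\geqslant\theta_1\Big(\frac V2-\frac{4V}{16}\Big)=\frac{c_2\eta^2\ell}{4}.
\]
Affine maps have vanishing second differences. Integrating over $B_{\zeta\ell}(x)$, we thus obtain, for every affine $\Phi$,
\[
\frac{c_2\eta^2\ell}{4}\,|B_{\zeta\ell}|\leqslant4\int_{B_{2\ell}(x)}|Y-\Phi|\,\mm dy .
\]
This means that
\[
\beta(X_{t,t-\theta_1};x,2\ell)\geqslant\frac{c_2\eta^2\zeta^3}{256}=:2\varepsilon_0 .
\]
The number $\varepsilon_0$ so defined is absolute. Since $B_{2\ell}(x)\subset B_\rho(x_0)$, $t-\theta_1\geqslant t_0$ and $\theta_1\leqslant\ell^2/\nu$, we have contradicted \eqref{flat}.

Hence $H<\mathcal H$ on $[0,T)$ for a sufficiently large $\mathcal H$. The $C^{1/3}$ seminorm of $u(t)$ on $B_{\rho/2}(x_0)$ is then at most $(\rho/2)^{-11/6}\mathcal H$. Together with $\|u(t)\|_{L^2}\leqslant E$, this gives the desired bound.
\end{proof}

We next show that the conformation tensor controls the numbers \eqref{beta}. We use the rigidity theorem \cite[Theorem 3.1]{FJM}: for every ball $D\subset\mathbb R^3$ and every $\Psi\in H^1(D;\mathbb R^3)$, there is a rotation $R\in SO(3)$ such that
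\begin{equation}\label{rigid}
\int_D|\nabla\Psi-R|^2\mm dz\lesssim_0\int_D\dist^2(\nabla\Psi,SO(3))\,\mm dz .
\end{equation}

\begin{lem}\label{lem:rigid}
Assume \eqref{K}, and let $g:=\max_{A\in\mathcal K}|A^{-1/2}G(A)A^{-1/2}|$. If $0\leqslant s\leqslant t<T$ and $g(t-s)\leqslant1$, then for all $x$ and $r>0$,
\[
\beta(X_{t,s};x,r)\leqslant c_M\,\vartheta^{1/2},
\]
where $\vartheta:=\osc(A(t);Mr)+\osc(A(s);2M^2r)+g(t-s)$.
\end{lem}

\begin{proof}
Let $Y:=X_{t,s}$ and $W:=F^{-1}\tilde AF^{-\mm T}$. By \eqref{lag}, $-gW\leqslant\partial_sW\leqslant gW$ as quadratic forms, and $W=A(t)$ at $s=t$. Hence
\[
e^{-g(t-s)}A(t)\leqslant W\leqslant e^{g(t-s)}A(t).
\]
The matrix $Q:=\tilde A^{-1/2}FA(t)^{1/2}$ has positive determinant, and
\[
(Q^{\mm T}Q)^{-1}=A(t)^{-1/2}WA(t)^{-1/2}.
\]
So its singular values lie in $[e^{-g(t-s)/2},e^{g(t-s)/2}]$, and therefore
\begin{equation}\label{Q}
\dist(Q,SO(3))\leqslant g(t-s),\qquad|F|\leqslant2M .
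\end{equation}

In particular, $Y$ maps $B':=B_{Mr}(x)$ into $B'':=B_{2M^2r}(Y(x))$. Let $A_1$ be the mean of $A(t)$ over $B'$, and let $A_2$ be the mean of $A(s)$ over $B''$. Since $Y$ preserves volume,
\[
\fint_{B'}\big(|A(t)-A_1|+|\tilde A-A_2|\big)\mm dy\leqslant c_M\vartheta .
\]
The maps $A\mapsto A^{\pm1/2}$ are Lipschitz on the convex set $\{M^{-1}I\leqslant A\leqslant MI\}$, which contains $A_1$ and $A_2$. By \eqref{Q}, the function $\dist(A_2^{-1/2}FA_1^{1/2},SO(3))$ is thus at most $c_M$, and its mean over $B'$ is at most $c_M\vartheta$. The mean of its square over $B'$ is then also at most $c_M\vartheta$.

We apply \eqref{rigid} to
\[
\Psi(z):=A_2^{-1/2}Y(x+A_1^{1/2}z)\qquad\text{on }D:=B_{\sqrt Mr}(0).
\]
The ellipsoid $x+A_1^{1/2}D$ contains $B_r(x)$ and is contained in $B'$. Changing variables, we get a rotation $R$ such that
\[
\fint_{B_r(x)}\big|\nabla Y-A_2^{1/2}RA_1^{-1/2}\big|^2\mm dy\leqslant c_M\vartheta .
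\]
Poincar\'e's inequality completes the proof.
\end{proof}

Under \eqref{K} we have $|S(A)|+|G(A)|\leqslant c|A-I|$. Testing the first two equations of \eqref{sys} with $u$ and $A-I$ gives
\[
\frac{\mm d}{\mm dt}\|(u,A-I)\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2\leqslant c\|(u,A-I)\|_{L^2}^2+\|f\|_{L^2}^2,
\]
and hence
\begin{equation}\label{energy}
\sup_{0\leqslant t<T}\|u(t)\|_{L^2}<\infty .
\end{equation}

The last ingredient is the following result, whose proof is postponed to Section \ref{sec:cont}.

\begin{pro}\label{pro:cont}
If a strong solution of \eqref{sys} on $[0,T)$ satisfies \eqref{K} and $\sup_{t<T}\|u(t)\|_{L^6}<\infty$, then it continues beyond $T$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
With $c_M$ from Lemma \ref{lem:rigid}, choose $\varepsilon(M)\in(0,1]$ such that $c_M(3\varepsilon(M))^{1/2}\leqslant\varepsilon_0$. Then choose $\rho\in(0,1/4]$ such that
\[
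2M^2\rho\leqslant r_0,\qquad g\rho^2/\nu\leqslant\varepsilon(M).
\]
By \eqref{small} and Lemma \ref{lem:rigid}, condition \eqref{flat} holds for every $x_0$, with $t_0=0$. The stress $\tau=S(A)$ is bounded by \eqref{K}, and $\mathbb Pf$ is bounded because $f\in L^\infty(\mathbb R^+,H^3)$. In view of \eqref{energy}, Proposition \ref{pro:main} shows that $u$ is bounded on $\Omega\times[0,T)$. Using \eqref{energy} again, we see that $u\in L^\infty(0,T;L^6)$, and Proposition \ref{pro:cont} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:serrin} and Corollary \ref{cor}}\label{sec:serrin}

\subsection{Proof of Theorem \ref{thm:serrin}}

We measure the vorticity $\omega:=\curl u$ in the metric $P:=A^{-1}$. Vortex stretching then cancels, as it does in Cauchy's formula. Indeed, with $D_t:=\partial_t+u\cdot\nabla$,
\begin{align*}
D_t\omega&=\nabla u\,\omega+\nu\Delta\omega+\curl(\div S(A)+f),\\
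D_tP&=-\nabla u^{\mm T}P-P\nabla u-PG(A)P,
\end{align*}
so that
\[
\frac{\mm d}{\mm dt}\int\omega\cdot P\omega\,\mm dx=\int P\omega\cdot\big(2\nu\Delta\omega+2\curl(\div S(A)+f)-G(A)P\omega\big)\mm dx .
\]
By \eqref{K}, $P\geqslant M^{-1}I$ and $|\nabla P|+|\nabla S(A)|\leqslant c|\nabla A|$. Let $Z:=\int|\nabla A|^2|\nabla u|^2\mm dx$. Integrating by parts in the first two terms and using Young's inequality, we get
\begin{equation}\label{ens}
\frac{\mm d}{\mm dt}\int\omega\cdot P\omega\,\mm dx+\frac\nu M\|\nabla\omega\|_{L^2}^2\leqslant c\big(Z+\|(\omega,\nabla A,f)\|_{L^2}^2\big).
\end{equation}

Differentiating the equation for $A$ shows that
\[
|D_t\nabla A|\leqslant c\big(|\nabla u||\nabla A|+|\nabla^2u|+|\nabla A|\big).
\]
Since $\|\nabla^{k+1}u\|_{L^2}\lesssim_0\|\nabla^k\omega\|_{L^2}$ for $k=0,1$, it follows that
\begin{equation}\label{gradA}
\frac{\mm d}{\mm dt}\|\nabla A\|_{L^2}^2\leqslant\frac\nu{2M}\|\nabla\omega\|_{L^2}^2+c\big(Z+\|\nabla A\|_{L^2}^2\big).
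\end{equation}

On $\mathbb T^3$ the field $\nabla u$ has mean zero. In both domains, the H\"older and Gagliardo--Nirenberg inequalities therefore give
\[
Z\leqslant c\|\nabla A\|_{L^p}^2\|\omega\|_{L^2}^{2-6/p}\|\nabla\omega\|_{L^2}^{6/p}.
\]
We add \eqref{ens} and \eqref{gradA}, and apply Young's inequality to $Z$. For $\mathcal E_1:=\int\omega\cdot P\omega\,\mm dx+\|\nabla A\|_{L^2}^2$, this yields
\[
\frac{\mm d}{\mm dt}\mathcal E_1\leqslant c\big(1+\|\nabla A\|_{L^p}^q\big)\mathcal E_1+c .
\]
By \eqref{serrin} and Gronwall's lemma, $\omega\in L^\infty(0,T;L^2)$. Together with \eqref{energy}, this gives $u\in L^\infty(0,T;L^6)$. Proposition \ref{pro:cont} completes the proof.

\subsection{Proof of Corollary \ref{cor}}

We first verify \eqref{K}. For the Oldroyd-B and Giesekus models, $A=I+\tau/\kappa$ is bounded. For the FENE-P model a direct computation gives
\[
\phi=1+\frac{\tr\tau}{\kappa b}\geqslant\frac{b-3}{b},\qquad A=\phi^{-1}(I+\tau/\kappa).
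\]
So $\phi$ is bounded, and $\tr A$ stays away from $b$. In all three cases $A$ is a Lipschitz function of $\tau$ on the range of $\tau$.

Since $\div u=0$, we have $D_t\log\det A=\tr(A^{-1}G(A))$. The right-hand side equals
\[
\lambda\big((1-\alpha)\tr A^{-1}-3+6\alpha-\alpha\tr A\big)
\]
for the first two models, with $\alpha=0$ for Oldroyd-B. It equals $\lambda(\tr A^{-1}-3\phi)$ for FENE-P. In each case it is bounded below. Hence $\det A$ has a positive lower bound on $\Omega\times[0,T)$, and \eqref{K} holds.

The Lipschitz dependence gives $\osc(A;r)\leqslant c\,\osc(\tau;r)$ and $|\nabla A|\leqslant c|\nabla\tau|$. Cases (1) and (2) thus follow from Theorems \ref{thm:osc} and \ref{thm:serrin}.

In case (3), $\det A\equiv1$ and $\tr A<b$. By the equality case of the arithmetic--geometric mean inequality, the compact sets $\{A>0:\det A=1,\ \tr A\leqslant b\}$ shrink to $\{I\}$ as $b\downarrow3$. If $b-3$ is below an absolute constant, we therefore have $|A-I|\leqslant\varepsilon(2)/2\leqslant1/2$, and Theorem \ref{thm:osc} applies with $M=2$.

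The last assertion of the corollary follows from case (1).

\section{Proof of Theorem \ref{thm:NS}}\label{sec:NS}

The energy inequality for \eqref{NS} gives \eqref{energy}. Part (1) is then Proposition \ref{pro:main} with $\tau=0$.

Under the hypothesis of part (2), the bound in Proposition \ref{pro:main} is uniform in $x_0$, so $u$ is bounded on $\Omega\times[0,T)$. The estimate \eqref{uH3} below, with $S=0$, and Gronwall's lemma then bound $\|u(t)\|_{H^3}$.

For part (3), let $A$ solve the linear equation
\[
A_t+u\cdot\nabla A=\nabla u\,A+A\nabla u^{\mm T},\qquad A|_{t=0}=I .
\]
Since $u\in L^2_{\mm{loc}}([0,T),H^4)$, we have $A-I\in C^0([0,T),H^3)$. Thus $(u,A)$ is a strong solution of \eqref{sys} with $S=G=0$, where $\mathcal O$ is the set of all symmetric positive definite matrices. By \eqref{lag},
\[
A(\cdot,t)=\big(\nabla X_{0,t}\nabla X_{0,t}^{\mm T}\big)\circ X_{0,t}^{-1}.
\]
The matrices $\nabla X_{0,t}$ are uniformly bounded and have determinant $1$, so their inverses are uniformly bounded as well. Hence \eqref{K} holds, and the maps $X_{0,t}^{-1}$ are uniformly Lipschitz. It follows that the family $A(\cdot,t)$ is uniformly equicontinuous. Therefore \eqref{small} holds for small $r_0$, and Theorem \ref{thm:osc} applies.

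\section{Proof of Proposition \ref{pro:cont}}\label{sec:cont}

The argument combines the mild formulation with a logarithmic estimate, in the manner of \cite{BKM,CM,LMZ}. With $\Sigma:=S(A)-u\otimes u$, we have
\begin{equation}\label{mild}
u(t)=e^{\nu t\Delta}u(0)+\int_0^t\Big(K_{\sqrt{\nu\sigma}}*\Sigma+e^{\nu\sigma\Delta}\mathbb Pf\Big)(t-\sigma)\,\mm d\sigma .
\end{equation}

\subsection{Bounds for the velocity and its gradient}

By \eqref{shells} and H\"older's inequality, every $\varphi\in L^6(\Omega)$ satisfies
\[
\|K_b*\varphi\|_{L^\infty}\lesssim_0(b^{-3/2}+b^{-1})\|\varphi\|_{L^6}.
\]
The stress $S(A)$ is bounded, and $\|u\otimes u\|_{L^6}\leqslant c\|u\|_{L^\infty}$ by assumption. Hence \eqref{mild} gives
\[
\|u(t)\|_{L^\infty}\leqslant c+c\int_0^t(t-s)^{-3/4}\|u(s)\|_{L^\infty}\mm ds .
\]
We multiply by $e^{-kt}$ and take the supremum over $[0,T']$, where $T'<T$. For large $k$, independent of $T'$, the integral term is absorbed. Thus $u$, and with it $\Sigma$, is bounded on $\Omega\times[0,T)$.

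Now put
\[
\mathcal Y(t):=e+\|(u,A-I)(t)\|_{H^3}^2,\qquad\mathcal E(t):=\sup_{s\leqslant t}\mathcal Y(s).
\]
Sobolev's embedding gives $\|\nabla\Sigma(s)\|_{L^\infty}\leqslant c\,\mathcal E(t)^{1/2}$ for $s\leqslant t$. When we differentiate \eqref{mild}, the derivative may be placed either on the kernel or on $\Sigma$. By \eqref{oseen},
\begin{equation}\label{log}
\|\nabla u(t)\|_{L^\infty}\leqslant c+c\int_0^T\min\big\{\sigma^{-1},\sigma^{-1/2}\mathcal E(t)^{1/2}\big\}\mm d\sigma\leqslant c\log\mathcal E(t).
\end{equation}

\subsection{Higher-order estimates}

We use Moser's inequalities \cite[Chapter 13, Section 3]{Tay}. For multi-indices with $|\mu|+|\mu'|\leqslant3$, they give
\[
\|\partial^\mu g_1\,\partial^{\mu'}g_2\|_{L^2}\leqslant c\big(\|g_1\|_{L^\infty}\|g_2\|_{H^3}+\|g_2\|_{L^\infty}\|g_1\|_{H^3}\big).
\]
Under \eqref{K} they also give $\|S(A)\|_{H^3}+\|G(A)\|_{H^3}\leqslant c\|A-I\|_{H^3}$. The energy estimates below are justified by the usual mollification.

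Since $u$ is bounded, $\|u\otimes u\|_{H^3}\leqslant c\|u\|_{H^3}$. The momentum equation thus yields
\begin{equation}\label{uH3}
\frac{\mm d}{\mm dt}\|u\|_{H^3}^2+\nu\|\nabla u\|_{H^3}^2\leqslant c\big(\|u\|_{H^3}^2+\|S(A)\|_{H^3}^2+\|f\|_{H^3}^2\big).
\end{equation}

Next we apply $\partial^\mu$, $|\mu|\leqslant3$, to the equation for $A$. The commutator $[\partial^\mu,u\cdot\nabla]A$ is a sum of products of a derivative of $\nabla u$ and a derivative of $A-I$, of total order $|\mu|$. The differentiated stretching terms have the same form, apart from the linear term $\partial^\mu(\nabla u+\nabla u^{\mm T})$. As $A$ is bounded, we obtain
\[
\frac{\mm d}{\mm dt}\|A-I\|_{H^3}^2\leqslant c\big(1+\|\nabla u\|_{L^\infty}\big)\|A-I\|_{H^3}^2+c\|\nabla u\|_{H^3}\|A-I\|_{H^3}.
\]
Adding this to \eqref{uH3}, and using Young's inequality and \eqref{log}, we arrive at
\[
\frac{\mm d}{\mm dt}\mathcal Y\leqslant c\,\mathcal Y\log\mathcal E .
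\]
Hence
\[
\log\mathcal E(t)\leqslant\log\mathcal E(0)+c\int_0^t\log\mathcal E(s)\,\mm ds,
\]
and Gronwall's lemma shows that $\mathcal E$ is bounded on $[0,T)$. This proves Proposition \ref{pro:cont}.

\begin{thebibliography}{99}

\bibitem{BKM} J.T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984) 61--66.

\bibitem{BFR} B. Busnello, F. Flandoli, M. Romito, A probabilistic representation for the vorticity of a three-dimensional viscous fluid and for general systems of parabolic equations, Proc. Edinb. Math. Soc. 48 (2005) 295--336.

\bibitem{Chang} M.-Y. Chang, A H\"older estimate for the trajectories of the Navier--Stokes equations, arXiv:2605.22006.

\bibitem{CM} J.-Y. Chemin, N. Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, SIAM J. Math. Anal. 33 (2001) 84--112.

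\bibitem{CI} P. Constantin, G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations, Comm. Pure Appl. Math. 61 (2008) 330--345.

\bibitem{Dor} J.R. Dorronsoro, A characterization of potential spaces, Proc. Amer. Math. Soc. 95 (1985) 21--31.

\bibitem{FJM} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002) 1461--1506.

\bibitem{GS} C. Guillop\'e, J.-C. Saut, Existence results for the flow of viscoelastic fluids with a differential constitutive law, Nonlinear Anal. 15 (1990) 849--869.

\bibitem{Huang} H. Huang, Exact Lagrangian realization and robust strain sensing in incompressible flow, arXiv:2607.26895.

\bibitem{Isett} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, arXiv:1307.0565.

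\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, Acta Math. 203 (2009) 83--105.

\bibitem{KMT} R. Kupferman, C. Mangoubi, E.S. Titi, A Beale--Kato--Majda breakdown criterion for an Oldroyd-B fluid in the creeping flow regime, Commun. Math. Sci. 6 (2008) 235--256.

\bibitem{LMZ} Z. Lei, N. Masmoudi, Y. Zhou, Remarks on the blowup criteria for Oldroyd models, J. Differential Equations 248 (2010) 328--341.

\bibitem{LR} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Lem} P.G. Lemari\'e-Rieusset, Recent Developments in the Navier--Stokes Problem, Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{LLZ} F.-H. Lin, C. Liu, P. Zhang, On hydrodynamics of viscoelastic fluids, Comm. Pure Appl. Math. 58 (2005) 1437--1471.

\bibitem{MS} S. Montgomery-Smith, Conditions implying regularity of the three dimensional Navier--Stokes equation, arXiv:math/0301207.

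\bibitem{Peng} S. Peng, Three-dimensional positive-cone Oldroyd-B flows: geometric continuation and residual-work criteria, arXiv:2606.25438.

\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011) 36--47.

\bibitem{Tay} M.E. Taylor, Partial Differential Equations III: Nonlinear Equations, second ed., Springer, New York, 2011.

\bibitem{Yuan} B. Yuan, Note on the blowup criterion of smooth solution to the incompressible viscoelastic flow, arXiv:1112.5887.

\end{thebibliography}
\end{document}
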